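\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\bB}{\mathbb B}
\newcommand{\Id}{\mathbb I}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\rP}{\mathsf P}
\newcommand{\sfa}{\mathsf a}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gA}{\mathfrak A}
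\newcommand{\gF}{\mathfrak F}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gS}{\mathfrak S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\rd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ueps}{u_\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Perturbed conical domains and terms beyond all orders]{Dirichlet problem on perturbed conical domains: the anisotropy threshold for terms beyond all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Dirichlet problem for $\div(A\nabla u)=f$ in a domain of $\R^n$, $n\ge3$, whose conical vertex is perturbed self-similarly at scale $\eps$. The matrix $A$ is real, symmetric and homogeneous of degree zero, with $\Id\le A\le K\Id$. For $K=1$, Costabel, Dalla Riva, Dauge and Musolino proved that, on any cone, the solution is the sum of a convergent series in real powers of $\eps$. We determine how much of this survives for $K>1$. Convergence can fail for every $K>1$. A more basic property, that a perturbation which is invisible at all orders in $\eps$ has no effect at all, holds for all cones and all $A$ if and only if
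\[
K\le \tan^2\frac{n\pi}{4(n-1)}\,.
\]
The same constant, equal to $3+2\sqrt2$ in dimension three, is the exact threshold for strong unique continuation at the vertex and for completeness of the singular functions. Above it, the expansion can converge for all $\eps$ to a function that is not the solution. For $n\ge5$ we show that this happens even with a real analytic cone and real analytic coefficients, by constructing a nonzero solution that is $O(\exp(-c\log^2|x|))$ at the vertex.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Aim}
Let $\Omega\subset\R^n$ be a bounded domain with a conical boundary point at the origin. Let $\Omega_\eps$ be obtained by modifying $\Omega$ at scale $\eps$ according to a fixed pattern, for instance by cutting off or rounding the tip. Asymptotic analysis attaches a series in powers of $\eps$ to the solution $\ueps$ of an elliptic problem in $\Omega_\eps$. We ask whether this series represents $\ueps$.

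For the Dirichlet Laplacian, with a right-hand side vanishing near the vertex, Costabel, Dalla Riva, Dauge and Musolino \cite{CDDM24} showed that it does. The series converges to $\ueps$, and no regularity of the cone is needed. They leave other equations open. In this paper we consider the operators
\begin{equation}\label{eq:L}
L=\div(A\nabla\,\cdot\,),\qquad A=A\Big(\frac x{|x|}\Big)\ \text{real symmetric},\qquad \Id\le A\le K\Id .
\end{equation}
They describe anisotropic materials meeting at a vertex. Like the Laplacian, they are scalar, self-adjoint and scale invariant, and they obey the maximum principle.

We find that in dimension $n\ge3$ the series need not represent the solution. An arbitrarily small anisotropy can destroy convergence. A stronger one can produce an effect that lies beyond all orders in $\eps$, so that no grouping or summation of the series can recover it. We compute the exact value of $K$ above which this second phenomenon occurs.

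\subsection{State of the art}
Expansions to all orders are provided by the method of matched expansions (Il'in \cite{Il}) and, for general elliptic problems near conical points, by the compound expansions of Maz'ya, Nazarov and Plamenevskij \cite[Chap.~4]{MNP}; see also \cite{DTV,Baudet}. These methods determine $\ueps$ modulo $O(\eps^N)$ for every $N$. Exact representations are the object of the Functional Analytic Approach of Lanza de Cristoforis \cite{Lanza,DLM}, which was developed for small holes. It was extended to plane corners in \cite{CDDM17} and to arbitrary cones in \cite{CDDM24}. The proof in \cite{CDDM24} rests on the orthogonality of the homogeneous harmonic functions of the cone.

For a general operator, these functions are replaced by the singular functions of Kondrat'ev \cite{Kondratev,KMR}. They come from a polynomial operator pencil and are not orthogonal. The classical way to prove their completeness, and to exclude solutions with a zero of infinite order, is the Phragm\'en--Lindel\"of argument of Keldysh \cite{Keldysh} and of Agmon and Nirenberg \cite{AN}. It requires the spectrum to lie asymptotically in sectors of opening less than $\pi/(n-1)$. For \eqref{eq:L} this covers the values of $K$ strictly below our threshold, and in that range our positive results are an adaptation of the classical argument. At the threshold itself that argument does not apply. Zeros of infinite order for equations with constant coefficients are studied in \cite{KKM,Kozlov}.

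Strong unique continuation at interior points holds for Lipschitz coefficients \cite{GL}. For conical boundary points we refer to \cite{DFV,KL}. The counterexamples of Pli\'s \cite{Plis} and Miller \cite{Miller}, and the rapidly decaying solutions in cylinders of Krymskii, Logunov and Pagano \cite{KLP}, use coefficients that vary in the direction of decay and move the solution from one mode to the next. In \eqref{eq:L} the coefficients are constant in that direction. We know of no published example of a zero of infinite order for a real symmetric scale invariant equation.

\subsection{Storyline of the paper}
We work in the geometric framework of \cite{CDDM24}. The domains $\Omega_\eps$ are defined by a generating triple $\{\Omega,\Gamma,\rP\}$, made of the limit domain, an open cone and a perturbation pattern. The function $\ueps\in H^1_0(\Omega_\eps)$ solves $L\ueps=f$, where $f$ vanishes near the origin, and $u_0$ is the solution in $\Omega$. Consider the following four properties of the pair $(\Gamma,A)$, which are made precise in Definition~\ref{def:prop}.
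\begin{itemize}
\item[(C)] \emph{Convergence.} In the outer variable $x$ and in the inner variable $x/\eps$, the solution $\ueps$ is the sum of a convergent generalized power series.
\item[(F)] \emph{Faithfulness.} If $\ueps-u_0=O(\eps^N)$ for all $N$, then $\ueps=u_0$.
\item[(U)] \emph{Unique continuation.} A solution of the homogeneous problem near the vertex that vanishes there to infinite order is zero.
\item[(D)] \emph{Density.} Every solution of the homogeneous problem near the vertex is a limit of linear combinations of singular functions.
\end{itemize}
For $n\ge3$ set
\begin{equation}\label{eq:Kn}
K_n:=\frac{1+\sin\frac{\pi}{2(n-1)}}{1-\sin\frac{\pi}{2(n-1)}}=\tan^2\frac{n\pi}{4(n-1)}\,,
\end{equation}
so that $K_3=3+2\sqrt2$, $K_4=3$, and $K_n\to1$ as $n\to\infty$. We prove three results.
\begin{itemize}
\item[\em(i)] \emph{Each of {\rm(F)}, {\rm(U)} and {\rm(D)} holds for all cones and all matrices \eqref{eq:L} if and only if $K\le K_n$} (Theorems \ref{th:below} and \ref{th:above}).
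\item[\em(ii)] \emph{For every $K>1$, property {\rm(C)} fails for some pair $(\Gamma,A)$ whose singular functions are all homogeneous of real degree} (Theorem \ref{th:div}).
\item[\em(iii)] \emph{For $n\ge5$, properties {\rm(F)} and {\rm(U)} fail for some pair that is real analytic away from the vertex} (Theorem \ref{th:analytic}).
\end{itemize}
In case {\em(iii)} there is a smooth right-hand side for which
\[
0<\|\ueps-u_0\|_{H^1}\le C\exp(-c\log^2\eps),\qquad 0<\eps<1,
\]
whatever piece of positive measure the pattern removes from the tip.

The value \eqref{eq:Kn} has a geometric explanation. In the metric defined by $A$, the spheres $|x|=r$ need not be orthogonal to the rays. They can be tilted by any angle up to $\alpha$, where $\sin\alpha=(K-1)/(K+1)$. Let the section of $\Gamma$ be an infinitely long tube coiled inside the unit sphere, and let the tilt always point along the tube. A neighborhood of the vertex then unrolls onto one half of a plane sector of opening $\pi-2\alpha$. In such a sector a holomorphic function can decay like $\exp(-\tau^q)$ for any $q<\pi/(\pi-2\alpha)$. If the tube has thickness $y^{-\gamma}$ at arclength $y$, its Dirichlet walls cost a factor $\exp(Cy^{1+\gamma})$. It can be fitted into the sphere when $\gamma>1/(n-2)$. The decay can beat the cost exactly when $\alpha>\pi/(2n-2)$, that is, when $K>K_n$.

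For the analytic example we replace the infinite tube by the compact Heisenberg manifold. The unbounded variable $y$ then appears as a Fourier index.

At $K=K_n$ the Phragm\'en--Lindel\"of principle leaves room for a growth like $\exp(cz^{n-1})$ in the Mellin variable. We exclude it by counting the approximate null vectors of the pencil on the boundary of the spectral sector. They are few, because only frequencies aligned with the tilt can reach this boundary.

\subsection{Extensions}
Our arguments give three further statements.
\begin{enumerate}
\item The positive results only need a pointwise bound on the ratio of the eigenvalues of $A$ (Remark \ref{rem:ratio}).
\item There is a translation invariant analytic metric on a cylinder with closed section that admits a harmonic function with Gaussian decay at one end (Remark~\ref{rem:cyl}).
\item For $n\ge7$, property (U) fails on any prescribed cone for some $A$ that is H\"older continuous on the sphere (Remark \ref{rem:anycone}).
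\end{enumerate}
We do not know whether $K_n$ remains the threshold when the cone and the coefficients are required to be smooth, nor whether smooth examples exist for $n=3,4$. Systems with constant coefficients, such as the Lam\'e system, are not treated.

\subsection{Plan of the paper}
Section \ref{s:prelim} fixes the setting and shows how a zero of infinite order produces an invisible perturbation. Section \ref{s:pencil} contains three estimates for the operator pencil, from which Section \ref{s:below} derives the positive results. Section \ref{s:coil} is devoted to coiled cones and Section \ref{s:analytic} to the analytic example. The coil is constructed in Appendix \ref{app:coil}.

\section{Preliminaries}\label{s:prelim}

\subsection{Geometric setting}

\begin{notation}
Throughout, $n\ge3$, $d=n-1$ and $\nu=(n-2)/2$. We write $x=r\vartheta$ with $r=|x|$, and
\[
\sB(\rho)=\{r<\rho\},\qquad \sB^\complement(\rho)=\{r>\rho\},\qquad \sA(\rho,\rho')=\{\rho<r<\rho'\},\qquad \sA=\sA(\tfrac12,1).
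\]
We fix a smooth radial function $\Phi$, equal to $0$ near $\{r\le\frac12\}$ and to $1$ near $\{r\ge1\}$, and set $\Phi_\rho=\Phi(\cdot/\rho)$. Dilations are denoted by $D_\eps u=u(\eps\,\cdot)$. The symbol $O(\eps^\infty)$ means $O(\eps^N)$ for every $N$.
\end{notation}

The following is the setting of \cite{CDDM24}, with the two radii normalized by scaling.

\begin{assumption}\label{as:triple}
A \emph{generating triple} $\{\Omega,\Gamma,\rP\}$ consists of:

{\em(i)} an open cone $\Gamma$ whose section $\hat\Gamma=\Gamma\cap\bS^{n-1}$ has a positive first Dirichlet eigenvalue $\mu_1$ for the Laplace--Beltrami operator;

{\em(ii)} a bounded connected open set $\Omega$ with $\Omega\cap\sB(2)=\Gamma\cap\sB(2)$;

{\em(iii)} an open set $\rP$ with $\rP\cap\sB^\complement(\frac12)=\Gamma\cap\sB^\complement(\frac12)$.
\end{assumption}

The word ``cone'' will always refer to {\em(i)}. For $0<\eps<1$ the perturbed domain is
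\[
\Omega_\eps=\big(\eps\rP\cap\sB(2)\big)\cup\big(\Omega\cap\sB^\complement(\eps/2)\big).
\]

\subsection{Functional setting}
Let $\gM_K$ be the set of measurable matrix functions on $\R^n$ that satisfy \eqref{eq:L}. For $A\in\gM_K$ we use the bilinear form $\sfa(u,w)=\int A\nabla u\cdot\nabla w\,\rd x$. For a cutoff function $\chi$ it satisfies
\begin{equation}\label{eq:comm}
\sfa(u,\chi w)-\sfa(\chi u,w)=\int A\nabla\chi\cdot(w\nabla u-u\nabla w)\,\rd x .
\end{equation}
Functions may be complex valued, and elements of $H^1_0$ spaces are extended by zero. If $u$ satisfies the Dirichlet condition on $\partial\Gamma$ in an annulus, the definition of $\mu_1$ gives
\begin{equation}\label{eq:poinc}
\|u/r\|_{L^2(\sA(\rho,\rho'))}\le\mu_1^{-1/2}\|\nabla u\|_{L^2(\sA(\rho,\rho'))}.
\end{equation}

\begin{definition}
Let $\mathcal U$ be an open set and let $\mathcal O$ be a ball or an annulus. We denote by $\gS(\mathcal U,\mathcal O)$ the closed subspace of all $u\in H^1(\mathcal O)$ such that $Lu=0$ in $\mathcal U\cap\mathcal O$ and $\chi u\in H^1_0(\mathcal U)$ for every $\chi\in C_0^\infty(\mathcal O)$. We set
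\[
\gS=\gS(\Gamma,\sB(1)),\qquad V=H^1_0(\hat\Gamma).
\]
A function $u\in\gS$ is \emph{flat} if $\|\nabla u\|_{L^2(\sB(\eps))}=O(\eps^\infty)$. A \emph{singular function} is a solution of $Lu=0$ in $\Gamma$ of the form
\[
r^\lambda\sum_{j=0}^k\phi_j(\vartheta)\log^jr,\qquad\phi_j\in V,\quad\Re\lambda>-\nu .
\]
Its restriction to $\sB(1)$ belongs to $\gS$.
\end{definition}

Let $\dot H$ be the completion of $C_0^\infty(\Gamma)$ for the norm $\|\nabla u\|_{L^2}$. An \emph{exterior solution} in $\sB^\complement(\rho)$ is the restriction of an element of $\dot H$ that satisfies $Lu=0$ in $\Gamma\cap\sB^\complement(\rho)$.

We pass to a cylinder by setting $r=e^{-t}$ and $u=r^{-\nu}v(t,\vartheta)$. If $\nabla_T$ is the gradient on the unit sphere, then
\begin{equation}\label{eq:cyl}
A\nabla u\cdot\nabla u\,\rd x=A\,\mathcal Dv\cdot\mathcal Dv\;\rd t\,\rd\sigma,\qquad\mathcal Dv=\nabla_Tv-(\partial_tv+\nu v)\vartheta .
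\end{equation}
This identifies $\dot H$ with $L^2(\R;V)\cap H^1(\R;L^2(\hat\Gamma))$, and $\gS$ with a subspace of the analogous space over $\R_+$. Even reflection in $t$, followed by a cutoff, defines a bounded extension operator
\[
\mathcal E:\gS\to H^1_0(\Gamma\cap\sB(2)).
\]

\begin{lemma}\label{lem:decay}
There are $C,\delta>0$ such that, for $u\in\gS$ and $0<\rho\le1$,
\[
\|u\|_{H^1(\sB(1))}\le C\|\nabla u\|_{L^2(\sA)},\qquad\|\nabla u\|_{L^2(\sB(\rho))}\le C\rho^\delta\|u\|_{H^1(\sB(1))}.
\]
\end{lemma}

\begin{proof}
Let $E(\rho)=\|\nabla u\|^2_{L^2(\sB(\rho))}$. Since $(1-\Phi_\rho)u\in H^1_0(\Gamma\cap\sB(\rho))$, the energy of $u$ in $\sB(\rho)$ is at most that of $\Phi_\rho u$. With \eqref{eq:poinc} this gives $E(\rho)\le C(E(\rho)-E(\rho/2))$. The case $\rho=1$ yields the first inequality, and iteration yields the second.
\end{proof}

\subsection{Families of Dirichlet problems}
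Let $\gF$ be the space of continuous linear forms on $H^1_0(\Omega)$ that vanish on $H^1_0(\Gamma\cap\sB(1))$. For $f\in\gF$, let $u_0\in H^1_0(\Omega)$ solve $Lu_0=f$. The perturbed problem is
\begin{equation}\label{eq:pb}
\ueps\in H^1_0(\Omega_\eps),\qquad\sfa(\ueps,w)=-\langle f,\Phi w\rangle\quad\text{for all }w\in H^1_0(\Omega_\eps).
\end{equation}
The cutoff only serves to make $f$ act on $H^1_0(\Omega_\eps)$, and $\langle f,\Phi w\rangle=\langle f,\Phi_\eps w\rangle$.

As in \cite{CDDM24}, a \emph{convergent generalized power series} with values in a Banach space is a series $\sum c_{\mathsf e}\eps^{\mathsf e}$, indexed by a well-ordered set of real exponents $\mathsf e\ge0$, such that $\sum\|c_{\mathsf e}\|\eps^{\mathsf e}<\infty$ for some $\eps>0$.

\begin{definition}\label{def:prop}
We name four properties of a pair $(\Gamma,A)$. The first two are required for all generating triples with cone $\Gamma$ and all $f\in\gF$.
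\begin{itemize}
\item[(C)] The maps $\eps\mapsto\ueps|_\sA$ and $\eps\mapsto(D_\eps\ueps)|_\sA$ are, for small $\eps$, sums of convergent generalized power series with values in $H^1(\sA)$.
\item[(F)] If $\|\ueps-u_0\|_{H^1(\R^n)}=O(\eps^\infty)$, then $\ueps=u_0$ for all $\eps\in(0,1)$.
\item[(U)] Every flat element of $\gS$ is zero.
\item[(D)] The singular functions span a dense subspace of $\gS$.
\end{itemize}
\end{definition}

For $A=\Id$, property (C) follows from the inner and outer expansions of \cite[Section 6]{CDDM24}. They are stated for square integrable data, a case to which one reduces by subtracting $\Phi u_0$ from $\ueps$.

\begin{lemma}\label{lem:compare}
We have $\|\ueps-u_0\|_{H^1(\R^n)}\le C\|\nabla u_0\|_{L^2(\sB(\eps))}$, with $C$ independent of $\eps$ and $f$.
\end{lemma}

\begin{proof}
The function $w=\ueps-\Phi_\eps u_0$ belongs to $H^1_0(\Omega_\eps)$, and \eqref{eq:pb} gives
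\[
\sfa(w,\bar w)=\sfa(u_0,\Phi_\eps\bar w)-\sfa(\Phi_\eps u_0,\bar w).
\]
By \eqref{eq:comm} and \eqref{eq:poinc}, applied in $\sA(\eps/2,\eps)$, we get $\|\nabla w\|_{L^2}\le C\|\nabla u_0\|_{L^2(\sB(\eps))}$. By \eqref{eq:poinc}, the gradient of $(1-\Phi_\eps)u_0$ obeys the same bound. All supports lie in a fixed ball, so the $L^2$ norms are controlled as well.
\end{proof}

\begin{proposition}\label{prop:invisible}
Let $u\in\gS(\Gamma,\sB(2))$ be real and nonzero almost everywhere in $\Gamma\cap\sB(2)$. Suppose that, for some $q>1$ and $c>0$,
\begin{equation}\label{eq:flatq}
\|\nabla u\|_{L^2(\sB(\rho))}\le C\exp(-c|\log\rho|^q),\qquad0<\rho<1.
\end{equation}
Set $f=L((1-\Phi_2)u)$. Then for every generating triple such that $\Gamma\setminus\rP$ has positive measure, we have $f\in\gF$ and
\begin{equation}\label{eq:invisible}
0<\|\ueps-u_0\|_{H^1(\R^n)}\le C'\exp(-c|\log\eps|^q),\qquad0<\eps<1.
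\end{equation}
If moreover $\rP\subset\Gamma$, then $\langle f,\ueps-u_0\rangle>0$, so that $\ueps$ and $u_0$ also differ away from the vertex. In particular {\rm(F)} and {\rm(U)} fail.
\end{proposition}

\begin{proof}
We have $u_0=(1-\Phi_2)u$, and $u_0=u$ in $\sB(1)$. The upper bound follows from Lemma \ref{lem:compare}. Almost everywhere in $\eps(\Gamma\setminus\rP)$ we have $\ueps=0$ and $u_0\ne0$, which gives the lower bound. If $\rP\subset\Gamma$, then $\ueps$ is the $\sfa$-orthogonal projection of $u_0$ onto $H^1_0(\Omega_\eps)$. Hence $\langle f,\ueps-u_0\rangle=\sfa(\ueps-u_0,\ueps-u_0)>0$.
\end{proof}

\section{The operator pencil}\label{s:pencil}

In this section $\Gamma$ is any cone, $K>1$ and $A\in\gM_K$. We define $\alpha\in(0,\frac\pi2)$ and a double sector $\Sigma$ by
\[
s=\sin\alpha=\frac{K-1}{K+1},\qquad\Sigma=\{z\in\C,\ |\Im z|\le s|z|\}.
\]
The norm and the scalar product of $L^2(\hat\Gamma)$ are written $\|\cdot\|$ and $(\cdot,\cdot)$.

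\subsection{Bounds for the resolvent}
Set $a=A\vartheta\cdot\vartheta$ and $b=A\vartheta-a\vartheta$. Every vector $\xi$ tangent to the sphere at $\vartheta$ satisfies Wielandt's inequality
\begin{equation}\label{eq:wielandt}
|b\cdot\xi|^2\le s^2\,a\,(A\xi\cdot\bar\xi).
\end{equation}
It suffices to check this for a real unit vector $\xi$. The matrix $A'$ of the form $A$ in the basis $(\vartheta,\xi)$ has eigenvalues in $[1,K]$. Therefore $\det A'\ge\frac14(1-s^2)(\operatorname{tr}A')^2\ge(1-s^2)\,a\,(A\xi\cdot\xi)$, which is \eqref{eq:wielandt}.

Substituting $v=e^{-zt}\phi$ in the equation associated with \eqref{eq:cyl} leads to the following forms on $V$:
\begin{equation}\label{eq:pencil}
\begin{aligned}
\ga_z(\phi,\psi)&=\int_{\hat\Gamma}A\big(\nabla_T\phi+(z-\nu)\phi\,\vartheta\big)\cdot\big(\nabla_T\bar\psi-(z+\nu)\bar\psi\,\vartheta\big)\,\rd\sigma\\
&=\int_{\hat\Gamma}\Big(A\nabla_T\phi\cdot\nabla_T\bar\psi+z\,b\cdot(\phi\nabla_T\bar\psi-\bar\psi\nabla_T\phi)-z^2a\,\phi\bar\psi\Big)\rd\sigma\\
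&\qquad+\int_{\hat\Gamma}\big(\nu^2a\,\phi\bar\psi-\nu\,b\cdot\nabla_T(\phi\bar\psi)\big)\,\rd\sigma .
\end{aligned}
\end{equation}
We call the integral on the second line the principal part. We use $\ga_0$ as scalar product on $V$, and denote by $\gA(z):V\to V$ the operator that represents $\ga_z$.

\begin{lemma}\label{lem:coercive}
There are $C_0\ge1$ and $c>0$ such that, if $\dist(z,\Sigma)\ge C_0$, then
\[
|\ga_z(\phi,\phi)|\ge c\,\frac{\dist(z,\Sigma)}{|z|}\,\big(\|\nabla_T\phi\|^2+|z|^2\|\phi\|^2\big),\qquad\phi\in V.
\]
In particular $\gA(z)$ is invertible for such $z$, and its inverse is $O(|z|)$.
\end{lemma}

\begin{proof}
Normalize $\phi$ by $\int a|\phi|^2=1$, and set $\rho^2=\int A\nabla_T\phi\cdot\nabla_T\bar\phi$ and $\beta=\Im\int\phi\,b\cdot\nabla_T\bar\phi$. By \eqref{eq:wielandt}, $|\beta|\le s\rho$. The principal part of $\ga_z(\phi,\phi)$ is
\[
\rho^2+2i\beta z-z^2=-(z-z_+)(z-z_-),\qquad z_\pm=i\beta\pm\sqrt{\rho^2-\beta^2}.
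\]
Here $z_\pm\in\Sigma$, $|z_\pm|=\rho$ and $|z_+-z_-|\ge2\rho\cos\alpha$. The larger of the two numbers $|z-z_\pm|$ is therefore at least $c(|z|+\rho)$. The smaller one is at least
\[
\max\{\dist(z,\Sigma),\,\rho-|z|\}\ge\frac{\dist(z,\Sigma)}{3|z|}\,(|z|+\rho).
\]
The last integral in \eqref{eq:pencil} is $O(1+\rho)$, while the principal part has modulus at least $cC_0(|z|+\rho)$. So the former is absorbed if $C_0$ is large. The last assertion follows from the Lax--Milgram lemma.
\end{proof}

\begin{lemma}\label{lem:order}
The operator $\gA(z)-\Id$ is compact. There is an entire function $\Delta$, with $\Delta(0)=1$, such that both $\Delta(z)$ and $\Delta(z)\gA(z)^{-1}$ are entire of order at most $d$.
\end{lemma}

\begin{proof}
Let $J:V\to L^2(\hat\Gamma)$ be the embedding. By the min-max principle and comparison with the whole sphere, its singular values are $O(j^{-1/d})$. With $B\phi=b\cdot\nabla_T\phi$ we have
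\[
\gA(z)=\Id+z(B^*J-J^*B)-z^2J^*aJ .
\]
Define an operator on $V\times L^2(\hat\Gamma)$ by $\cT(\phi,\omega)=\big((B^*J-J^*B)\phi-J^*a\omega,\,-J\phi\big)$. The equation $(\Id+z\cT)(\phi,\omega)=(g,0)$ is equivalent to $\omega=zJ\phi$ and $\gA(z)\phi=g$. The singular values of $\cT$ are $p$-summable for every $p\in(d,d+1)$. For such an operator, the regularized determinant $\Delta(z)=\det_{d+1}(\Id+z\cT)$ and the function $\Delta(z)(\Id+z\cT)^{-1}$ are entire and bounded by $C_p\exp(C_p|z|^p)$, see \cite[XI.9.22--25]{DS}.
\end{proof}

\subsection{Approximate null vectors on the boundary of the sector}
For $R\ge1$, equip $V$ with the Hilbert norm
\[
\|\phi\|_R^2=\|\phi\|^2+R^{-2}\|\nabla_T\phi\|^2 .
\]
Let $\gA_R(\zeta)$ be the operator that represents $R^{-2}\ga_{R\zeta}$ for this norm. It is a quadratic polynomial in $\zeta$ whose coefficients are bounded uniformly in $R$.

In the next lemma, a bound $C\kappa$ would only express that the frequencies lie in a shell of relative width $\kappa$. The additional factor $\kappa^{1/2}$ is what allows us to reach $K=K_n$.

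\begin{lemma}\label{lem:count}
Let $\zeta_0=e^{\pm i\alpha}$ and $0<\kappa\le\frac12$. Let $N(R,\kappa)$ be the supremum of the dimensions of the subspaces $\mathcal W\subset V$ on which $\|\gA_R(\zeta_0)\phi\|_R\le\kappa\|\phi\|_R$. Then, with $C$ independent of $\kappa$,
\[
\limsup_{R\to\infty}R^{-d}N(R,\kappa)\le C\kappa^{3/2}.
\]
\end{lemma}

\begin{proof}
We use an auxiliary number $\iota>0$. The constants below do not depend on $R$, $\kappa$, $\iota$ or $\mathcal W$, and $R$ is taken large in terms of $\kappa$ and $\iota$.

Let $\mathcal W$ be such a subspace, of finite dimension $N$, and let $\phi_1,\dots,\phi_N$ be an $L^2$-orthonormal basis of it. For $\phi\in\mathcal W$, the expression of $\ga_{R\zeta_0}(\phi,\phi)$ gives $\|\phi\|_R^2\le\kappa\|\phi\|_R^2+C\|\phi\|\,\|\phi\|_R$. Hence
\begin{equation}\label{eq:garding}
\|\phi\|_R\le C_1\|\phi\|,\qquad\phi\in\mathcal W.
\end{equation}

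a) \emph{Wave packets.} Up to a null set, divide the sphere into finitely many disjoint charts with volume preserving coordinates $y$ that are smooth up to the boundary. In a chart, the principal part of \eqref{eq:pencil} has bounded measurable coefficients $(c^{jk},b^j,a)$. By Lebesgue's differentiation theorem we can choose finitely many disjoint coordinate cubes $Q\subset\hat\Gamma$, of sides $l_Q$, and functions $\chi_Q\in C_0^\infty(Q)$ with values in $[0,1]$, such that
\[
|E|\le\iota\qquad\text{and}\qquad\sum_Q|Q|\,\omega_Q^2\le\iota .
\]
Here $E$ is the subset of $\hat\Gamma$ where $\sum\chi_Q^2\ne1$, and $\omega_Q^2$ is the mean square deviation of the coefficients from their averages $(c_Q,b_Q,a_Q)$ over $Q$. Set
\[
\psi_{Q,\xi}=|Q|^{-1/2}\chi_Q\,e^{iR\xi\cdot y},\qquad\xi\in\tfrac{2\pi}{Rl_Q}\Z^d,\qquad m_{Q,\xi}=\sum_{j=1}^N|(\phi_j,\psi_{Q,\xi})|^2 .
\]
By Bessel's inequality, $m_{Q,\xi}\le1$.

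b) \emph{The packets carry half of the mass.} Let $M\ge1$. By Parseval's formula and \eqref{eq:garding},
\[
\sum_Q\sum_{|\xi|\le M}|(\phi_j,\psi_{Q,\xi})|^2\ge1-\|\phi_j\|^2_{L^2(E)}-CM^{-2}.
\]
Let $\mathcal P$ be the orthogonal projection onto the spherical harmonics with eigenvalue at most $(MR)^2$. By \eqref{eq:garding}, $\phi_j-\mathcal P\phi_j$ has $L^2$ norm at most $C_1/M$. The kernel of $\mathcal P$ is constant on the diagonal and at most $C(MR)^d$ there, so $\sum_j\|\mathcal P\phi_j\|^2_{L^2(E)}\le C\iota(MR)^d$. We fix $M$ large enough, independently of $\kappa$ and $\iota$, and from now on restrict all sums to $|\xi|\le M$. We obtain
\begin{equation}\label{eq:mass}
\sum m_{Q,\xi}\ge\tfrac12N-C\iota R^d .
\end{equation}

c) \emph{The mass lies near the zeros of the symbol.} Let
\[
p_Q(\xi)=c_Q\xi\cdot\xi-2i\zeta_0\,b_Q\cdot\xi-\zeta_0^2a_Q .
\]
We have $|\psi_{Q,\xi}|+R^{-1}|\nabla_T\psi_{Q,\xi}|\le C|Q|^{-1/2}$. Replacing the coefficients by their averages and integrating by parts, we find
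\[
R^{-2}\ga_{R\zeta_0}(\phi,\psi_{Q,\xi})=p_Q(\xi)\,(\phi,\psi_{Q,\xi})+e_{Q,\xi}(\phi),\qquad|e_{Q,\xi}(\phi)|\le\big(C\omega_Q+o(1)\big)\|\phi\|_R,
\]
where $o(1)\to0$ as $R\to\infty$, uniformly in $\xi$. The sum $\sum_j|e_{Q,\xi}(\phi_j)|^2$ is the squared norm of the linear form $e_{Q,\xi}$ on $\mathcal W$ for the $L^2$ norm. Each cube carries at most $C|Q|R^d$ frequencies. So \eqref{eq:garding} gives $\sum_{Q,\xi,j}|e_{Q,\xi}(\phi_j)|^2\le C\iota R^d$.

Next, $\|\sum\gamma_{Q,\xi}\psi_{Q,\xi}\|_R^2\le C\sum|\gamma_{Q,\xi}|^2$ for all coefficients $\gamma_{Q,\xi}$. By duality and the definition of $\mathcal W$,
\[
\sum_{Q,\xi}|R^{-2}\ga_{R\zeta_0}(\phi_j,\psi_{Q,\xi})|^2\le C\kappa^2,\qquad j=1,\dots,N .
\]
Together these bounds give
\[
\sum|p_Q(\xi)|^2\,m_{Q,\xi}\le C_2^2\kappa^2N+C\iota R^d .
\]
The pairs with $|p_Q(\xi)|>2C_2\kappa$ thus contribute at most $\frac14N+C\iota\kappa^{-2}R^d$ to the sum in \eqref{eq:mass}. Since $m_{Q,\xi}\le1$, it follows that
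\begin{equation}\label{eq:N}
\tfrac14N\le\#\{(Q,\xi),\ |p_Q(\xi)|\le2C_2\kappa\}+C\iota\kappa^{-2}R^d .
\end{equation}

d) \emph{The set of near zeros is small.} Inequality \eqref{eq:wielandt} is equivalent to $2|b\cdot\xi|\le s(a+c\xi\cdot\xi)$ for all real $\xi$, so it passes to the averages. Divide $p_Q$ by $a_Q$ and make a linear change of $\xi$, uniformly bounded together with its inverse. We may then assume that $p_Q=|\xi|^2-2i\zeta_0\beta\xi_1-\zeta_0^2$ with $0\le\beta\le s$. Thus
\[
\bar\zeta_0\,p_Q(\xi)=(|\xi|^2-1)\cos\alpha\mp is(|\xi|^2+1)-2i\beta\xi_1 .
\]
Write $\xi=(\xi_1,\xi')$ and suppose that $|p_Q(\xi)|\le C\kappa$. The imaginary part gives $(|\xi_1|-1)^2+|\xi'|^2\le C\kappa$, and the real part then gives $|\xi_1^2-1|\le C\kappa$. So $\xi$ lies in one of two boxes of volume at most $C\kappa^{(d+1)/2}\le C\kappa^{3/2}$. For large $R$ the cardinality in \eqref{eq:N} is therefore at most $C\kappa^{3/2}R^d\sum|Q|$. We conclude by letting $R\to\infty$ and then $\iota\to0$.
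\end{proof}

\section{Quasi-analyticity up to the threshold}\label{s:below}

In this section $A\in\gM_{K_n}$, so that the angle of Section \ref{s:pencil} is $\alpha=\pi/(2d)$.

\subsection{A Phragm\'en--Lindel\"of principle at the critical opening}
The first step of the next proof compares the pencil with a finite rank perturbation through a determinant. This device is familiar from non-self-adjoint spectral theory, see for example \cite{Sjostrand}.

\begin{proposition}\label{prop:PL}
Let $z\mapsto g(z)\in V$ and $z\mapsto\ell_z\in V'$ be entire functions of exponential type that are polynomially bounded for $\Re z\ge0$. If the meromorphic function
\[
H(z)=\ell_z\big(\gA(z)^{-1}g(z)\big)
\]
is entire, then it is polynomially bounded for $\Re z\ge0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:order}, $H$ is a quotient of two entire functions of order at most $d$. Being entire, it has order at most $d$.

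a) We claim that, for small $\kappa>0$,
\begin{equation}\label{eq:indicator}
\limsup_{R\to\infty}R^{-d}\log\big|H(Re^{\pm i(\alpha-\kappa)})\big|\le C\kappa^{3/2}.
\end{equation}
We treat the upper sign. Let $\zeta_0=e^{i\alpha}$ and $\zeta_1=e^{i(\alpha+\kappa)}$, and let $\mathbb D$ be the closed disc with center $\zeta_1$ and radius $4\kappa$. Operator norms now refer to $\|\cdot\|_R$. On $\mathbb D$ we have $\|\gA_R(\zeta)-\gA_R(\zeta_0)\|\le C_3\kappa$.

The operator $\gA_R(\zeta_0)$ is Fredholm of index zero, so it can be written $U|\gA_R(\zeta_0)|$ with $U$ unitary. Let $\mathcal P$ be the spectral projection of $|\gA_R(\zeta_0)|$ for the interval $[0,2C_3\kappa]$. By Lemma \ref{lem:count}, its rank $N$ is at most $C\kappa^{3/2}R^d$ for large $R$. Set
\[
\mathcal K=2C_3\kappa\,U\mathcal P,\qquad\mathfrak B(\zeta)=\gA_R(\zeta)+\mathcal K .
\]
Then $\|\mathfrak B(\zeta_0)^{-1}\|\le(2C_3\kappa)^{-1}$, and hence $\|\mathfrak B(\zeta)^{-1}\|\le(C_3\kappa)^{-1}$ on $\mathbb D$. The function $G(\zeta)=\det(\Id-\mathfrak B(\zeta)^{-1}\mathcal K)$ is holomorphic near $\mathbb D$.

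If $\cT$ has rank $N$, then both $|\det(\Id+\cT)|$ and $|\det(\Id+\cT)|\,\|(\Id+\cT)^{-1}\|$ are at most $(1+\|\cT\|)^N$, see \cite[Chap.~V, \S5]{GK}. Consequently the superharmonic function $k=N\log3-\log|G|$ satisfies
\[
k(\zeta)\ge0,\qquad\|\gA_R(\zeta)^{-1}\|\le(C_3\kappa)^{-1}e^{k(\zeta)},\qquad\zeta\in\mathbb D .
\]
At the center, Lemma \ref{lem:coercive} gives $\|\gA_R(\zeta_1)^{-1}\|\le C/\kappa$ for large $R$. Since $1/G(\zeta_1)=\det(\Id+\gA_R(\zeta_1)^{-1}\mathcal K)$, we get $k(\zeta_1)\le CN$. The mean of $k$ over $\partial\mathbb D$ is therefore at most $CN$.

The subharmonic function $\log|H(R\zeta)|$ is bounded on $\mathbb D$ by $k(\zeta)+C\log(R/\kappa)$. The point $e^{i(\alpha-\kappa)}$ lies within half the radius of the center, where the Poisson kernel is at most $3$. Hence
\[
\log|H(Re^{i(\alpha-\kappa)})|\le CN+C\log(R/\kappa),
\]
which proves \eqref{eq:indicator}.

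b) On the rays $\arg z=\pm(\alpha-\kappa)$ we have $\Re z^d=|z|^d\sin(d\kappa)$. By \eqref{eq:indicator}, the function $H(z)\exp(-C\kappa^{1/2}z^d)$ is bounded on these rays, for some $C$ independent of $\kappa$. They enclose an angle smaller than $\pi/d$, so the function is bounded between them by the Phragm\'en--Lindel\"of theorem. Letting $\kappa\to0$, we obtain
\begin{equation}\label{eq:mintype}
\limsup_{R\to\infty}R^{-d}\log|H(R)|\le0 .
\end{equation}

c) Let $z_*=C_0/s$ and $\Sigma_*=\{|\arg(z+z_*)|\le\alpha\}$. By Lemma \ref{lem:coercive}, $H$ is $O((1+|z|)^M)$ for some integer $M$, both on $\partial\Sigma_*$ and in the part of the right half-plane outside $\Sigma_*$. For $\beta>0$ consider
\[
H(z)\,(z+z_*+1)^{-M}\exp\big(-\beta(z+z_*)^d\big).
\]
On $\partial\Sigma_*$ the exponential has modulus one, so this function is bounded there by a constant independent of $\beta$. By \eqref{eq:mintype} it is also bounded on the bisector of $\Sigma_*$. Each half of $\Sigma_*$ has opening $\alpha<\pi/d$, so the function is bounded in $\Sigma_*$. It is then bounded by its supremum on $\partial\Sigma_*$. Letting $\beta\to0$ ends the proof.
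\end{proof}

\subsection{Linear observations of dilated solutions}

\begin{proposition}\label{prop:qa}
Let $u\in\gS$ and $\ell\in\gS'$. Suppose that one of the following holds:

{\em(i)} $\ell(D_\eps u)=O(\eps^\infty)$;

{\em(ii)} $\ell$ vanishes on all singular functions.

\noindent Then $\ell(D_\eps u)=0$ for all $\eps\in(0,1]$.
\end{proposition}

\begin{proof}
The map $\rho\mapsto D_\rho u\in\gS$ is continuous on $(0,1]$. It is therefore enough to prove the result for $D_\rho u$ with $\rho<1$. So we may assume that $v=r^\nu u$ is a solution for $t>-t_0$, with $t_0>0$. Let $\chi(t)$ be smooth, supported in $t>-t_0$ and equal to $1$ for $t\ge0$. By Lemma \ref{lem:decay}, the integral
\[
\hat v(z)=\int_\R e^{zt}\chi(t)v(t,\cdot)\,\rd t\in V
\]
is holomorphic for $\Re z<\delta$. Test the equation of $v$ with $\chi e^{zt}\bar\psi$, where $\psi\in V$ and $\Re z<0$. By \eqref{eq:comm} and \eqref{eq:cyl}, $\ga_z(\hat v(z),\psi)$ reduces to an integral over the support of $\chi'$, which lies in $[-t_0,0]$. Hence $\gA(z)\hat v(z)=g(z)$, where $g$ is entire of exponential type and is $O(1+|z|)$ for $\Re z\ge0$. This continues $\hat v$ meromorphically to $\C$.

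By Lemma \ref{lem:decay} and the Hahn--Banach theorem, we can regard $\ell$, in the cylinder variables, as a continuous form on $H^1((0,1)\times\hat\Gamma)$. Set
\[
F(t)=\ell\big((\chi v)(t+\cdot)\big),\qquad\ell_z(\phi)=\ell(e^{-z\,\cdot}\phi).
\]
The function $F$ is continuous and vanishes for $t<-t_0-1$. For $t\ge0$ it equals $e^{-\nu t}\ell(D_{e^{-t}}u)$, and it is $O(e^{-\delta t})$. Its Laplace transform is
\[
H(z)=\int_\R e^{zt}F(t)\,\rd t=\ell_z\big(\gA(z)^{-1}g(z)\big),\qquad\Re z<\delta .
\]

In case {\em(i)} the integral converges for all $z$, so $H$ is entire. In case {\em(ii)}, let $z_0$ be a pole of $\hat v$ and let $j\ge0$ be an integer. Then $\Re z_0>0$. Since $\gA\hat v$ is holomorphic, the residue of $(z-z_0)^je^{-zt}\hat v(z)$ at $z_0$ solves the homogeneous equation. It therefore corresponds to a singular function, with $\lambda=z_0-\nu$, and is annihilated by $\ell$. Thus $H$ has no principal part at $z_0$, and it is entire in this case too.

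By Proposition \ref{prop:PL}, $H$ is polynomially bounded for $\Re z\ge0$. The Paley--Wiener theorem shows that $F$ is supported in $t\le0$, and by continuity $F(t)=0$ for all $t\ge0$.
\end{proof}

\subsection{Faithfulness, unique continuation and density}

\begin{theorem}\label{th:below}
Let $n\ge3$ and $1\le K\le K_n$. Then {\rm(F)}, {\rm(U)} and {\rm(D)} hold for every cone $\Gamma$ and every $A\in\gM_K$.
\end{theorem}

\begin{proof}
Note that $\gM_K\subset\gM_{K_n}$. If $u\in\gS$ is flat, case {\em(i)} of Proposition \ref{prop:qa} gives $\ell(u)=0$ for all $\ell\in\gS'$. This proves (U). Case {\em(ii)} and the Hahn--Banach theorem give (D).

Now suppose that $\ueps-u_0=O(\eps^\infty)$ in $H^1(\R^n)$. The restriction of $D_\eps\ueps$ to $\sB(1)$ belongs to $\gS(\rP,\sB(1))$, a space that does not depend on $\eps$. Let $\ell$ be a continuous form on $H^1(\sB(1))$ that vanishes on this space. Then
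\[
\ell(D_\eps u_0)=\ell\big(D_\eps(u_0-\ueps)\big)=O(\eps^\infty),
\]
so $\ell(D_\eps u_0)=0$ for all $\eps$ by Proposition \ref{prop:qa}. As $\ell$ is arbitrary, $D_\eps u_0\in\gS(\rP,\sB(1))$. It follows that $u_0=\Phi_\eps u_0+(1-\Phi_\eps)u_0$ belongs to $H^1_0(\Omega_\eps)$, and that $\sfa(u_0,(1-\Phi_\eps)w)=0$ for all $w\in H^1_0(\Omega_\eps)$. We also have $\sfa(u_0,\Phi_\eps w)=-\langle f,\Phi w\rangle$. So $u_0$ solves \eqref{eq:pb}, which proves (F).
\end{proof}

\begin{remark}\label{rem:ratio}
The value of $K$ was used only through \eqref{eq:wielandt}. The theorem thus holds for every bounded, uniformly elliptic, real symmetric matrix $A(\vartheta)$ whose eigenvalues have ratio at most $K_n$ at each point. The contrast between different points can be arbitrarily large.
\end{remark}

\section{Coiled cones}\label{s:coil}

\subsection{Separation of variables}\label{ss:sep}
Let $\bB$ be the unit ball of $\R^{n-2}$, and let
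\begin{equation}\label{eq:gamma}
\gamma=\frac{1+\beta}{n-2},\qquad0<\beta\le\frac1{n-2},\qquad h(y)=h_0(1+y)^{-\gamma}.
\end{equation}
The following lemma is proved in Appendix \ref{app:coil}.

\begin{lemma}\label{lem:coil}
For small $h_0>0$ there is a smooth diffeomorphism $\Theta$ from $(0,\infty)\times\bB$ onto an open set $\hat\Gamma\subset\bS^{n-1}$ whose complement has interior points, with the following property. In the coordinates $(y,\eta)$ defined by $\Theta$, the metric of the sphere differs from $\rd y^2+h(y)^2|\rd\eta|^2$ by a factor $1+O(h_0)$, uniformly.
\end{lemma}

Let $\Gamma$ be the cone over $\hat\Gamma$, with coordinates $x=e^{-t}\Theta(y,\eta)$. In this section $\alpha$ is a free parameter with $0<|\alpha|<\frac\pi2$, and $s=\sin\alpha$. We define $A$ in $\Gamma$ by the following identity between densities, for real $u$:
\begin{equation}\label{eq:Acoil}
A\nabla u\cdot\nabla u\,\rd x=\big(u_t^2-2s\,u_tu_y+u_y^2+h^{-2}|\nabla_\eta u|^2\big)\,m^2\,\rd t\,\rd y\,\rd\eta,\qquad m=e^{-\nu t}h(y)^\nu .
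\end{equation}
For $s=0$ the right-hand side would be $(1+O(h_0))|\nabla u|^2\rd x$. So $A$ is smooth in $\Gamma$ and homogeneous of degree zero, with eigenvalues between $1-|s|-O(h_0)$ and $1+|s|+O(h_0)$. We multiply $A$ by a constant, which does not affect the equation $Lu=0$, and extend it by $\Id$ outside $\Gamma$. In this way we obtain
\begin{equation}\label{eq:inMK}
A\in\gM_K\qquad\text{if}\quad K>\frac{1+|s|}{1-|s|}\quad\text{and $h_0$ is small}.
\end{equation}
We call $(\Gamma,A)$ a \emph{coiled pair} with tilt $\alpha$.

In the variables $y$ and
\[
\tau=\frac{t+sy}{\cos\alpha},
\]
the first three terms in \eqref{eq:Acoil} become $u_y^2+u_\tau^2$. Let $\phi$ be a real Dirichlet eigenfunction of $\bB$, with eigenvalue $\mu$, and write
\begin{equation}\label{eq:sep}
u=m^{-1}\,W(y,\tau)\,\phi(\eta).
\end{equation}
The equation $Lu=0$ then reads
\begin{equation}\label{eq:W}
W_{yy}+W_{\tau\tau}=\cV(y)\,W,
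\end{equation}
where
\[
\cV=\frac\mu{h^2}+\frac{m_{yy}+m_{\tau\tau}}m=\frac\mu{h^2}+\nu^2\cos^2\alpha+\nu^2\Big(s-\frac\gamma{1+y}\Big)^2+\frac{\nu\gamma}{(1+y)^2}\,.
\]
The potential $\cV$ is positive, analytic, and comparable to $(1+y)^{2\gamma}$.

The gradient of $\log m$ is bounded. Hence, over any interval of $t$, the energy of $u$ is comparable to $\iint(|\nabla W|^2+\cV|W|^2)\,\rd y\,\rd\tau$. When this integral is finite, truncation at large $y$ and $|t|$ shows that the Dirichlet condition on $\partial\Gamma$ amounts to $W(0,\cdot)=0$. Finally, the coefficients in \eqref{eq:Acoil} do not depend on $\eta$. So the component along $\phi$ of any solution is again a solution, of the form \eqref{eq:sep}.

\begin{lemma}\label{lem:real}
Every singular function of a coiled pair is homogeneous of real degree.
\end{lemma}

\begin{proof}
A nonzero component \eqref{eq:sep} of a singular function has the form
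\[
W=e^{-\zeta\tau}\sum_{j=0}^k\tau^j\psi_j(y),\qquad\zeta=(\lambda+\nu)\cos\alpha,\qquad\psi_k\ne0 .
\]
Here $\psi_j(0)=0$, and $e^{-Cy}\psi_j\in H^1(\R_+)$ for some $C$. With $\mathcal H=-\partial_y^2+\cV$, equation \eqref{eq:W} gives $(\mathcal H-\zeta^2)\psi_k=0$. For every $M$ we have $(|\psi_k|^2)''\ge M^2|\psi_k|^2$ when $y$ is large, because $\cV\to\infty$. Being exponentially bounded, $\psi_k$ must then decay faster than any exponential, and so must $\psi_k'$. Thus $\zeta^2$ is a Dirichlet eigenvalue of the positive operator $\mathcal H$, and $\zeta$ is real and nonzero.

If $k\ge1$, we also have $(\mathcal H-\zeta^2)\psi_{k-1}=-2k\zeta\psi_k$. Multiplying by $\bar\psi_k$ and integrating by parts gives $\psi_k=0$, a contradiction.
\end{proof}

\subsection{The lateral Cauchy problem}
We solve \eqref{eq:W} from data on $y=0$, by the classical device of treating it as a wave equation in $y$ and $\Im\tau$.

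\begin{lemma}\label{lem:cauchy}
Let $g$ be holomorphic for $\Re\tau>\tau_0$. Then \eqref{eq:W} has a $C^2$ solution in $\{y\ge0,\ \tau>\tau_0\}$ such that $W(0,\cdot)=0$, $W_y(0,\cdot)=g$ and
\[
|W(y,\tau)|\le y\exp\big(C(1+y)^{1+\gamma}\big)\max_{|\sigma|\le y}|g(\tau+i\sigma)| .
\]
This solution is real if $g$ is real on the real axis.
\end{lemma}

\begin{proof}
For $y\ge0$ and $\Re\tau>\tau_0$, set
\begin{align*}
W_0(y,\tau)&=\frac12\int_{-y}^yg(\tau+i\sigma)\,\rd\sigma,\\
W_{k+1}(y,\tau)&=\frac12\int_0^y\int_{-(y-y')}^{y-y'}\cV(y')\,W_k(y',\tau+i\sigma)\,\rd\sigma\,\rd y' .
\end{align*}
These functions are holomorphic in $\tau$. By d'Alembert's formula, $(\partial_y^2+\partial_\tau^2)W_0=0$ and $(\partial_y^2+\partial_\tau^2)W_{k+1}=\cV W_k$, with Cauchy data $(0,g)$ and $(0,0)$ respectively. With $M=\max_{[0,y]}\cV$, induction gives
\[
|W_k(y,\tau)|\le\frac{M^ky^{2k+1}}{(2k+1)!}\max_{|\sigma|\le y}|g(\tau+i\sigma)| .
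\]
So $W=\sum W_k$ converges locally uniformly, and by Cauchy's estimates and the equations so do its derivatives of order at most two. The sum of the factors above is at most $y\exp(y\sqrt M)$, which gives the stated bound.
\end{proof}

\subsection{Flat solutions above the threshold}

\begin{theorem}\label{th:above}
Let $n\ge3$ and $K>K_n$.

a) There are a cone $\Gamma$, a matrix $A\in\gM_K$ and a solution $u$ that satisfy the assumptions of Proposition {\rm\ref{prop:invisible}} for some $q>1$. Hence \eqref{eq:invisible} holds, and {\rm(F)} and {\rm(U)} fail.

b) There are a cone $\Gamma$ and a matrix $A\in\gM_K$ for which {\rm(D)} fails.

\noindent In both cases $\Gamma$ is connected and $A$ is smooth in $\Gamma$.
\end{theorem}

\begin{proof}
Since $K>K_n$, we can choose $\alpha\in(\frac\pi{2d},\frac\pi2)$ with $K>(1+\sin\alpha)/(1-\sin\alpha)$. The inequality $\alpha>\frac\pi{2d}$ is equivalent to $1+\frac1{n-2}<\frac\pi{\pi-2\alpha}$. So we can choose $\gamma$ as in \eqref{eq:gamma} and $q$ such that
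\begin{equation}\label{eq:q}
1+\gamma<q<\frac\pi{\pi-2\alpha}\,.
\end{equation}
By \eqref{eq:inMK}, the coiled pairs with tilts $\pm\alpha$ have $A\in\gM_K$ if $h_0$ is small. Let $\phi$ be the first eigenfunction of $\bB$.

a) Take the tilt $\alpha$. Let $W$ be given by Lemma \ref{lem:cauchy} with $\tau_0=0$ and $g(\tau)=\exp(-\tau^q)$. If $t>0$, then $\tau>y\tan\alpha$, so $|\arg(\tau+i\sigma)|\le\frac\pi2-\alpha$ for $|\sigma|\le y$. The second inequality in \eqref{eq:q} gives $|g(\tau+i\sigma)|\le\exp(-c\tau^q)$. Since $\tau\ge c(t+y)$, the first inequality gives
\[
|W|\le C\exp\big(-c(t+y)^q\big),\qquad t>0,\quad y\ge0 .
\]
By Caccioppoli's inequality for \eqref{eq:W}, the function \eqref{eq:sep} has energy $O(\exp(-cT^q))$ in $\{t>T\}$, for $T\ge2$. It is nonzero almost everywhere, because $W$ is analytic and $g\ne0$. A dilate of this function has all the required properties.

b) Take the tilt $-\alpha$, and construct $W$ in the same way for the corresponding potential. Equation \eqref{eq:W} is even in $\tau$, and $-\tau=(|t|+y\sin\alpha)/\cos\alpha$ for $t<0$. We insert $W(y,-\tau)$ in \eqref{eq:sep} and dilate. This gives a real exterior solution $w$ in $\sB^\complement(\frac12)$, nonzero almost everywhere in the cone, whose energy in $\sB^\complement(R)$ decays faster than any power of $R$.

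Let $w^*\in\dot H$ have the least energy among the functions equal to $w$ in $\sB^\complement(1)$. Its restriction to $\sB(1)$ belongs to $\gS$. For $u\in\gS$ set $\ell(u)=\sfa(w^*,\tilde u)$, where $\tilde u\in\dot H$ is any extension of $u$. The value does not depend on the extension, because $w$ is an exterior solution. The choice $\tilde u=\mathcal Eu$ shows that $\ell$ is continuous. Moreover $\ell(w^*)=\sfa(w^*,w^*)>0$.

Let $S$ be a singular function, and let $\chi=1-\Phi_R$ with $R>2$. Then $\sfa(\chi w^*,S)=0$, so \eqref{eq:comm} gives
\[
\ell(S)=\sfa(w^*,\chi S)=\int_{\sA(R/2,R)}A\nabla\chi\cdot(S\nabla w-w\nabla S)\,\rd x .
\]
The right-hand side tends to $0$ as $R\to\infty$, since $S$ grows polynomially. Thus the nonzero form $\ell$ annihilates all singular functions.
\end{proof}

\subsection{Loss of convergence for small anisotropy}
By Lemma \ref{lem:real}, a coiled pair has neither logarithms nor complex exponents. We now show that (C) nevertheless fails, however small the tilt is. We need the analogue of the regular part of a Laurent series.

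\begin{lemma}\label{lem:Pi}
For $u\in\gS(\Gamma,\sA(\rho,\rho'))$ there is a unique $\Pi u\in\gS(\Gamma,\sB(\rho'))$ such that $u-\Pi u$ extends to an exterior solution in $\sB^\complement(\rho)$. The map $\Pi$ is bounded, and it commutes with dilations and with restrictions to smaller annuli.
\end{lemma}

\begin{proof}
Let $\chi$ be a radial cutoff equal to $0$ near $\{r\le\rho\}$ and to $1$ near $\{r\ge\rho'\}$. By \eqref{eq:comm} and \eqref{eq:poinc}, the commutator $[L,\chi]u$ is a continuous form on $\dot H$. Let $w\in\dot H$ solve $Lw=[L,\chi]u$. Then $\Pi u=\chi u-w$ and $u-\Pi u=(1-\chi)u+w$ are as required. Two such decompositions differ by a solution in the whole cone that belongs to $\dot H$, and such a solution is zero. The last assertion follows from uniqueness.
\end{proof}

\begin{theorem}\label{th:div}
Let $n\ge3$ and $K>1$. There are a cone $\Gamma$ and a matrix $A\in\gM_K$, all of whose singular functions are homogeneous of real degree, with the following property. For every generating triple with cone $\Gamma$, there is $f\in\gF$ such that at least one of the maps
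\[
\eps\mapsto\ueps|_\sA,\qquad\eps\mapsto(D_\eps\ueps)|_\sA
\]
is not the sum of a convergent generalized power series on any interval $(0,\eps_\star)$.
\end{theorem}

\begin{proof}
Take a coiled pair with tilt $\alpha>0$, with $\alpha$ and $h_0$ so small that $A\in\gM_K$. Fix a generating triple, and suppose that both maps are such sums for every $f\in\gF$. We write $\eps=e^{-T}$.

a) \emph{The dilations extend to a half-plane.} For $u\in\gS$ take $f=L\mathcal Eu$, so that $u_0=\mathcal Eu$, and set $Q(T)u=\Pi(\ueps|_\sA)\in\gS$. The function $\ueps$ belongs to $\gS(\Gamma,\sA(\eps/2,1))$, so Lemma \ref{lem:Pi} gives
\[
\Pi\big((D_\eps\ueps)|_\sA\big)=D_\eps Q(T)u .
\]
Since $\Pi(u|_\sA)=u$, Lemmas \ref{lem:decay} and \ref{lem:compare} give
\begin{equation}\label{eq:Q}
\|Q(T)-\Id\|\le Ce^{-\delta T},\qquad T>0 .
\end{equation}

The sum of a convergent generalized power series is a bounded holomorphic function of $T$ in a right half-plane. For an integer $k\ge1$, let $\gS_k$ be the set of $u\in\gS$ for which $Q(T)u$ and $D_\eps Q(T)u$ extend holomorphically from $T>k$ to $\Re T>k$, with norms at most $k$. These sets cover $\gS$, and they are closed by Vitali's theorem. By Baire's theorem one of them has an interior point. By linearity, $Q(T)$ and $D_\eps Q(T)$ then extend to bounded holomorphic operator functions in a half-plane.

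We apply the Phragm\'en--Lindel\"of theorem to $e^{\delta T}(Q(T)-\Id)$ in two quadrants, using \eqref{eq:Q}. This gives $\|Q(T)-\Id\|\le Ce^{-\delta\Re T}$, so $Q(T)$ is invertible in some half-plane $\Re T>T_0$. Consequently the operators $D_{e^{-T}}=(D_\eps Q(T))\,Q(T)^{-1}$ on $\gS$ extend holomorphically to $\Re T>T_0$.

b) \emph{This is impossible.} Let $\phi$ be the first eigenfunction of $\bB$, and let $W$ describe the component \eqref{eq:sep} of $u\in\gS$ along $\phi$. By elliptic regularity for \eqref{eq:W}, the form $\ell(u)=W_y(0,1/\cos\alpha)$ is continuous on $\gS$. We have
\[
\ell(D_{e^{-T}}u)=e^{\nu T}\,W_y\Big(0,\frac{1+T}{\cos\alpha}\Big).
\]
So $W_y(0,\cdot)$ extends holomorphically to $\Re\tau>\tau_0:=(1+T_0)/\cos\alpha$, for every $u\in\gS$.

Since $t=\tau\cos\alpha-sy$ and $s>0$, the quadrant $\{y>0,\ \tau>\tau_0\}$ contains a closed disc on which $t<0$. Let $G\ge0$ be a nonzero smooth function supported in this disc. Let $W$ be the finite energy solution of
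\[
-W_{yy}-W_{\tau\tau}+\cV W=G\quad\text{in }\{y>0\},\qquad W(0,\cdot)=0 .
\]
Formula \eqref{eq:sep} defines an element of $\gS$. So Lemma \ref{lem:cauchy} applies to $g=W_y(0,\cdot)$, and provides a solution $\widetilde W$ of \eqref{eq:W} in the quadrant with the same Cauchy data as $W$. By Holmgren's theorem and analyticity, $W-\widetilde W$ vanishes in the quadrant outside the disc. Thus $W-\widetilde W$ has compact support and is mapped to $G\ge0$ by $-\partial_y^2-\partial_\tau^2+\cV$. The strong maximum principle forces $W-\widetilde W=0$, hence $G=0$, a contradiction.
\end{proof}

\section{A real analytic cone with a flat solution}\label{s:analytic}

\subsection{A solution with Gaussian decay in a half-plane}
We now need a substitute for Lemma \ref{lem:cauchy} in which $y$ runs over the whole line and the potential is quadratic.

\begin{lemma}\label{lem:gauss}
Let $\mu\ge0$. There is a real solution $W\not\equiv0$ of
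\begin{equation}\label{eq:osc}
W_{yy}+W_{\tau\tau}=(y^2+\mu)\,W\qquad\text{in }\R^2
\end{equation}
and a constant $c>0$ such that, for every $t_1>0$, the function $(y,t)\mapsto W(y,t-8y)$ and all its derivatives are $O(\exp(-c(y^2+t^2)))$ in the half-plane $t\ge-t_1$.
\end{lemma}

\begin{proof}
In this proof $\Gamma$ denotes Euler's function. For $\zeta\in\C$, let $\psi_\zeta$ solve $\psi''=(y^2+2\zeta-1)\psi$ with
\[
\psi_\zeta(0)=\frac1{\Gamma(\frac{1+\zeta}2)\,\Gamma(1-\frac\zeta2)}=\frac{\sin\frac{\pi\zeta}2}\pi\,\frac{\Gamma(\frac\zeta2)}{\Gamma(\frac{1+\zeta}2)},\qquad\psi_\zeta'(0)=-\frac2\pi\sin\frac{\pi\zeta}2 .
\]
Both data are entire and $O(e^{\pi|\zeta|/2})$. For the first one, this follows from Stirling's formula when $\Re\zeta\ge\frac12$, and from its invariance under $\zeta\mapsto1-\zeta$ otherwise. So $\psi_\zeta(y)$ is entire in $\zeta$, and Picard iteration gives
\begin{equation}\label{eq:psi1}
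|\psi_\zeta(y)|\le C(1+|y|)\,e^{\pi|\zeta|/2}\exp\Big(|y|\sqrt{y^2+2|\zeta|+1}\Big)\le C\exp(2y^2+3|\zeta|).
\end{equation}
For real $\zeta>0$ we have the representation
\[
\psi_\zeta(y)=\frac{2\sin\frac{\pi\zeta}2}{\pi\,\Gamma(\frac{1+\zeta}2)}\;e^{-y^2/2}\int_0^\infty p^{\zeta-1}e^{-p^2-2py}\,\rd p .
\]
Indeed, an integration by parts shows that the right-hand side solves the differential equation, and it has the prescribed Cauchy data. Therefore
\begin{equation}\label{eq:psi2}
|\psi_\zeta(y)|\le|\psi_\zeta(0)|\,e^{-y^2/2},\qquad\zeta>0,\quad y\ge0 .
\end{equation}

Set $\zeta(\xi)=\frac12(\xi^2+\mu+1)$ and
\[
W(y,\tau)=\int_\R\psi_{\zeta(\xi)}(y)\,e^{-2\xi^2+i\xi\tau}\,\rd\xi .
\]
By \eqref{eq:psi1} the integral converges and solves \eqref{eq:osc}. It is real because $\zeta(\xi)$ is even, and it is nonzero by the injectivity of the Fourier transform. At the point $\xi+i\sigma$ the integrand is bounded by $C\exp(2y^2-\frac12\xi^2+\frac72\sigma^2-\sigma\tau)$. Moving the path of integration to the line $\sigma=\tau/7$, we find
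\begin{equation}\label{eq:W1}
|W(y,\tau)|\le C\exp\big(2y^2-\tfrac1{14}\tau^2\big)\qquad\text{in }\R^2 .
\end{equation}

For $y\ge0$, inequality \eqref{eq:psi2} gives $|W|\le Ce^{-y^2/2}$. The geometric mean of this bound and \eqref{eq:W1}, with weights $\frac9{10}$ and $\frac1{10}$, is $C\exp(-\frac14y^2-\frac1{140}\tau^2)$. This proves the decay for $y\ge0$.

For $y\le0$ and $t\ge-t_1$, the number $\tau=t+8|y|$ satisfies
\[
\tau^2\ge\tfrac12(t+t_1+8|y|)^2-t_1^2\ge\tfrac12(t+t_1)^2+32y^2-t_1^2 .
\]
Since $\frac{32}{14}>2$, the decay follows from \eqref{eq:W1}. Interior estimates for \eqref{eq:osc} bound the derivatives, with the loss of polynomial factors only.
\end{proof}

\subsection{The Heisenberg cone}
Let $\cN$ be the quotient of $\R\times(\R/2\pi\Z)^2$ by the map
\begin{equation}\label{eq:deck}
(y,\theta_1,\theta_2)\longmapsto(y+1,\theta_1,\theta_2+\theta_1).
\end{equation}
This is the Heisenberg manifold, the circle bundle over the torus with Euler number $\pm1$. The volume $\rd\omega=\rd y\,\rd\theta_1\rd\theta_2$ and the vector fields
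\[
X_1=\partial_y,\qquad X_2=\partial_{\theta_1}+y\,\partial_{\theta_2},\qquad X_3=\partial_{\theta_2}
\]
are invariant under \eqref{eq:deck}. The fields form an analytic frame on $\cN$ and are divergence free. We transfer functions of $y\in\R$ to $\cN$ by the Weil--Brezin--Zak sum, see \cite[\S1.10]{Folland}. Circle bundles were used by Kobayashi, Ono and Sunada \cite{KOS} for the related purpose of producing bound states of periodic operators.

We use one fact from topology: \emph{$\cN$ embeds smoothly in $\bS^4$}, and hence in $\R^4$. See Crisp and Hillman \cite{CH}, or \cite{Hillman}. The reason is that $\cN$ results from $0$-framed surgery on the Whitehead link. Both components of this link are unknotted, so the two surgeries can be carried out in the two hemispheres of $\bS^4$.

\begin{theorem}\label{th:analytic}
Let $n\ge5$. There exist
\begin{itemize}
\item a cone $\Gamma\subset\R^n$ whose section is connected and has a real analytic boundary,
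\item a matrix $A$ as in \eqref{eq:L}, for some $K$, that is smooth on $\R^n\setminus\{0\}$ and real analytic near $\overline\Gamma\setminus\{0\}$,
\item a real analytic function $u\not\equiv0$ on $\overline\Gamma\setminus\{0\}$,
\end{itemize}
such that $Lu=0$ in $\Gamma$, $u=0$ on $\partial\Gamma\setminus\{0\}$, and $u$ and all its derivatives are $O(\exp(-c\log^2|x|))$ as $x\to0$, for some $c>0$.

Consequently, there is a smooth function $f$ on $\overline\Gamma$, supported in $\sA(1,2)$, such that
\[
0<\|\ueps-u_0\|_{H^1(\R^n)}\le C\exp(-c\log^2\eps),\qquad0<\eps<1,
\]
for every generating triple in which $\Gamma\setminus\rP$ has positive measure.
\end{theorem}

\begin{proof}
a) \emph{The cone.} The eigenfunctions of $X_1^2+X_2^2+X_3^2$ are analytic and span a dense subspace of $C^1(\cN)$. So a smooth embedding of $\cN$ in $\R^4$ can be approximated by an analytic one. Its unit normal, together with $n-5$ constant vectors, trivializes the normal bundle of $\cN$ in $\R^{n-1}$.

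Let $\bB$ now be the unit ball of $\R^{n-4}$. A thin tubular neighborhood, followed by the inverse stereographic projection, gives an analytic diffeomorphism $\Theta$ from a neighborhood of $\cN\times\overline\bB$ onto an open subset of $\bS^{n-1}$. We take $\hat\Gamma=\Theta(\cN\times\bB)$.

b) \emph{The operator.} In the coordinates $x=e^{-t}\Theta(y,\theta_1,\theta_2,\eta)$, define $A$ near $\overline\Gamma\setminus\{0\}$ by
\begin{equation}\label{eq:Anil}
A\nabla u\cdot\nabla u\,\rd x=\big(u_t^2+(X_1u+8u_t)^2+(X_2u)^2+(X_3u)^2+|\nabla_\eta u|^2\big)\,e^{-2\nu t}\,\rd t\,\rd\omega\,\rd\eta .
\end{equation}
This matrix is analytic, positive definite and homogeneous of degree zero. We extend it to the whole sphere by a partition of unity, and multiply it by a constant so that $A\ge\Id$. For $u=e^{\nu t}v$, the equation $Lu=0$ becomes
\begin{equation}\label{eq:nil}
\partial_t^2v+(X_1+8\partial_t)^2v+X_2^2v+X_3^2v+\Delta_\eta v=65\nu^2v .
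\end{equation}

c) \emph{The solution.} Let $\phi$ be the first Dirichlet eigenfunction of $\bB$, with eigenvalue $\mu_\bB$. Let $W$ be given by Lemma \ref{lem:gauss} with $\mu=1+\mu_\bB+65\nu^2$. Set $v=\phi(\eta)\,w$, where
\begin{equation}\label{eq:zak}
w(t,y,\theta_1,\theta_2)=\sum_{k\in\Z}W\big(y+k,\ t-8(y+k)\big)\cos(\theta_2+k\theta_1).
\end{equation}
By the lemma, the series converges locally uniformly with all its derivatives. The map \eqref{eq:deck} shifts the index $k$, so $w$ is a smooth function on $\R\times\cN$. It is $O(e^{-ct^2})$ as $t\to+\infty$, together with all its derivatives. It is not zero, because the functions $\cos(\theta_2+k\theta_1)$ are mutually orthogonal.

On the $k$-th term of \eqref{eq:zak}, the fields $\partial_t$ and $X_1+8\partial_t$ replace $W$ by $W_\tau$ and by $W_y$ respectively. The operators $X_2^2$ and $X_3^2$ multiply this term by $-(y+k)^2$ and by $-1$. Hence \eqref{eq:osc} implies \eqref{eq:nil}. The function $w$ solves an elliptic equation with analytic coefficients on $\R\times\cN$, so it is analytic.

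Thus $u=e^{\nu t}\phi\,w$ has the stated properties, after a decrease of $c$. The last assertion is Proposition \ref{prop:invisible} with $q=2$.
\end{proof}

\begin{remark}\label{rem:cyl}
With $\mu=1$, formula \eqref{eq:zak} gives a harmonic function on $\R\times\cN$ for the metric in which $\partial_t$, $X_1+8\partial_t$, $X_2$ and $X_3$ are orthonormal. This metric is analytic and independent of $t$, and the function is $O(e^{-ct^2})$ as $t\to+\infty$.
\end{remark}

\begin{remark}\label{rem:anycone}
In every dimension at least three, Filonov \cite{Filonov} constructed a H\"older continuous, real symmetric, uniformly elliptic matrix $g$ such that $-\div(g\nabla\,\cdot\,)$ has a compactly supported eigenfunction. Let $n\ge7$, and scale this example so that the support lies in $\bB$. Take this eigenfunction as $\phi$, and replace $|\nabla_\eta u|^2$ by $g\nabla_\eta u\cdot\nabla_\eta u$ in \eqref{eq:Anil}. Then the extension of $u$ by zero solves $Lu=0$ in all of $\R^n$. The image of $\Theta$ can be placed in any open subset of the sphere. So (U) fails on any prescribed cone, for instance a half-space, for some $A$ that is H\"older continuous on the sphere.
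\end{remark}

\subsection{Conclusion: three regimes}
Let $n\ge3$, and consider all cones and all matrices in $\gM_K$.
\begin{itemize}
\item If $K=1$, the expansion of $\ueps$ converges to $\ueps$, by \cite{CDDM24}.
\item If $1<K\le K_n$, convergence can fail. But whenever the perturbation changes the solution, it does so at some finite order in $\eps$.
\item If $K>K_n$, the outer expansion can reduce to $u_0$ and the inner expansion to $0$, although $\ueps\ne u_0$ for every $\eps$.
\end{itemize}
In the last regime, the patterns $\rP=\Gamma$ and $\rP=\Gamma\cap\sB^\complement(\frac12)$ can lead to the same expansions and to different solutions. No procedure based on the coefficients of the expansions can then recover the solution in both cases.

\appendix

\section{A coiled tube in the sphere}\label{app:coil}

We prove Lemma \ref{lem:coil}. Recall from \eqref{eq:gamma} that $\gamma=(1+\beta)/(d-1)$, and note that $\beta\le\gamma$. We first construct the axis of the tube.

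\begin{lemma}\label{lem:curve}
There is a smooth curve $\mathbf c:[0,\infty)\to\bS^d$, with $|\mathbf c'|=1$ and $\mathbf c''$ bounded, that avoids a spherical cap and satisfies, for some $c_0>0$,
\begin{equation}\label{eq:separation}
|\mathbf c(y)-\mathbf c(y')|\ge c_0\min\{y'-y,\ (1+y)^{-\gamma}\},\qquad0\le y\le y' .
\end{equation}
\end{lemma}

\begin{proof}
By successive revolutions, $(\R/\Z)^{d-1}\times[0,1]$ embeds smoothly in $\R^d$, and hence in $\bS^d$ minus a cap. In this product consider the curve
\[
y\longmapsto\big(y,\ y\,\mathbf w,\ (1+y)^{-\beta}\big).
\]
The component $y\,\mathbf w$ is absent if $d=2$. If $d\ge3$, the vector $\mathbf w\in\R^{d-2}$ is chosen badly approximable, which means that $k\dist(k\mathbf w,\Z^{d-2})^{d-2}\ge c$ for all integers $k\ge1$. Such vectors exist in every dimension \cite[Chap.~V]{Cassels}. The speed of the curve is bounded above and below, and its acceleration is bounded. It is therefore enough to check \eqref{eq:separation} for the flat metric, before passing to arclength.

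Let $\rho$ be the distance between the points with parameters $y<y'$. If $y'-y\le\frac12$, the first coordinate gives $\rho\ge y'-y$. If $1+y'\ge2(1+y)$, the last coordinate gives $\rho\ge c(1+y)^{-\beta}\ge c(1+y)^{-\gamma}$.

In the remaining case, let $k\ge1$ be an integer nearest to $y'-y$. The last coordinate gives $\rho\ge ck(1+y)^{-1-\beta}$. We also have $k\rho^{d-2}\ge c$. This is trivial for $d=2$. For $d\ge3$ it holds because $|y'-y-k|\le\rho$, so that $\dist(k\mathbf w,\Z^{d-2})\le C\rho$. Together these inequalities give $\rho^{d-1}\ge c(1+y)^{-1-\beta}$, that is, $\rho\ge c(1+y)^{-\gamma}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coil}]
Complete $(\mathbf c,\mathbf c')$ to an orthonormal frame of $\R^n$ by vectors $\mathbf e_1,\dots,\mathbf e_{n-2}$ that solve $\mathbf e_j'=-(\mathbf e_j\cdot\mathbf c'')\,\mathbf c'$. Set
\[
\Theta(y,\eta)=\frac{\mathbf c(y)+h(y)\sum_j\eta_j\,\mathbf e_j(y)}{\sqrt{1+h(y)^2|\eta|^2}}\,.
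\]
Then $\partial_y\Theta=\mathbf c'+O(h_0)$ and $h^{-1}\partial_{\eta_j}\Theta=\mathbf e_j+O(h_0)$, uniformly. This proves the assertion on the metric, and shows that $\Theta$ is a local diffeomorphism. Since $|\Theta-\mathbf c|\le h$, its image avoids a cap when $h_0$ is small.

It remains to prove that $\Theta$ is injective. Suppose that $\vartheta=\Theta(y,\eta)=\Theta(y',\eta')$ with $y\le y'$. Then $|\mathbf c(y)-\mathbf c(y')|\le2h(y)$. If $2h_0<c_0$, inequality \eqref{eq:separation} forces $y'-y\le2h_0/c_0$. The function $\vartheta\cdot\mathbf c'$ vanishes at $y$ and at $y'$. Between these points its derivative is
\[
\vartheta\cdot\mathbf c''=-1+(\vartheta-\mathbf c)\cdot\mathbf c''=-1+O(h_0)<0 .
\]
Hence $y=y'$, and then $\eta=\eta'$.
\end{proof}

\end{document}
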